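\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\wG}{\widehat{\mathbb{G}}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ovot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Di}{\mbox{}\hfill$\Diamond$}

\title{A short proof of the injectivity duality for crossed products by discrete quantum groups}
\author{Claude}
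\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Ro and Hataishi proved that an operator system acted on by a discrete quantum group is equivariantly injective exactly when its Fubini crossed product, or equivalently its reduced crossed product, is injective for the dual action. In the Kac case, ordinary injectivity of the Fubini crossed product suffices. We give a short proof of the full statement. It needs neither spectral subspaces nor orthogonality relations, and one computation recovers the injectivity of the original system in both the general and the Kac case.
\end{abstract}

\section{Introduction}

Hamana's equivariant injective envelopes \cite{Ham85} are a basic tool in the boundary theory of discrete groups \cite{KK} and of discrete quantum groups \cite{KKSV,HHN}. For a discrete group, equivariant injectivity of an operator system can be read off from a crossed product \cite[II, Lemma 3.1]{Ham82}. De Ro and Hataishi \cite[Theorem 4.3]{DH} extended this to the dual $\wG$ of any compact quantum group $\G$, by taking the dual action of $\G$ into account.

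This paper gives a shorter proof of their theorem. The original argument has three layers.
\begin{itemize}
\item It computes the regular elements of the dual action, by means of the orthogonality relations and $\sigma$-weak limits \cite[3.4, 3.10, 3.37]{DH}.
\item It translates the injectivity conditions into the existence of various conditional expectations \cite[3.14, 3.26--3.28, 4.2]{DH}.
\item It compares these expectations through a second action on the crossed product, this time of $\wG$ \cite[3.40, 3.41, 4.1]{DH}.
\end{itemize}
We replace these layers by one observation. Let $\delta$ be the dual action, $h$ the Haar state and $E=(\id\otimes h)\delta$. A unitary representation $U$ of $\G$ is a matrix over the crossed product, and $\delta(U)=U'U''$, where $U'$ and $U''$ are the copies of $U$ in the two tensor legs. Therefore
\begin{equation}\label{eq:intro}
E(zU^*)\,U=(\id\otimes h)\big(\delta(z)U''^*\big),\qquad
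U^*E(UzU^*)\,U=(\id\otimes h)\big(U''\delta(z)U''^*\big).
\end{equation}
The first formula takes us from the Fubini crossed product to the reduced one. The right side of the second equals $E(z)$ if $z$ is fixed by $\delta$, and also if $\G$ is of Kac type. This takes us back from the crossed products to the original system.

The paper is arranged as follows.

\emph{Section 2} lists the standard facts about operator systems and quantum groups on which the proof rests.

\emph{Section 3} contains the definitions, the formulas \eqref{eq:intro}, and proofs of the few properties of crossed products that we need.

\emph{Section 4} contains the proof of the theorem:

\textbf{Theorem \ref{main}.} \textit{For a $\wG$-operator system $(X,\alpha)$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\wG$-injective.
\item $X\rtimes_{\alpha,\cF}\wG$ is $\G$-$W^*$-injective.
\item $X\rtimes_{\alpha,r}\wG$ is $\G$-$C^*$-injective.
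\end{enumerate}
When $\G$ is of Kac type, they hold if and only if the operator system $X\rtimes_{\alpha,\cF}\wG$ is injective.}

Besides \cite{DH}, the closest work is that of De Ro \cite{DR}, who proves a version of $(1)\Leftrightarrow(2)$ for locally compact quantum groups. That result is more general in this respect, but it does not involve the reduced crossed product. For von Neumann algebras there are earlier results of Moakhar \cite{Moa}, and the case $X=\mathbb{C}$ is related to work of Ruan \cite{Ruan} and Crann \cite{Cra}.

Several steps are borrowed, although all are proved below. The retraction in $(1)\Rightarrow(2)$ is the one used in \cite{DH,DR}, and Lemma \ref{averaging} is the averaging argument of \cite[Lemma 2.10]{HHN}. In the converse we take crossed products of the whole extension problem, as in \cite[Section 5]{DR}, and use multiplicative domains, as in \cite[Lemma 6.2]{KKSV}. The first formula in \eqref{eq:intro} is a form of the classical Hopf module computation \cite{LS}, and the use of the trace in the second is the familiar hypertrace argument, compare \cite{Ruan}. Our contribution is to show that these two formulas make the three layers above unnecessary.

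\section{Preliminaries}

\subsection{Operator systems and their tensor products}

\textbf{Operator systems.} \cite{Pau} Operator systems $X\subseteq B(\cH)$ are taken to be norm-closed. We write ucp for unital completely positive, uci for unital completely isometric, and $[S]$ for the closed linear span of a set $S$. The inverse of a uci map, defined on its range, is ucp. We use two classical theorems.
\begin{itemize}
\item (Arveson) $B(\cH)$ is injective: a ucp map into $B(\cH)$ has a ucp extension to every larger operator system.
\item (Choi) If a ucp map $\Phi$ between unital $C^*$-algebras is multiplicative on a $*$-subalgebra $A_0$, then $\Phi(azb)=\Phi(a)\Phi(z)\Phi(b)$ for all $a,b\in A_0$ and all $z$.
\end{itemize}
Linear maps are applied to matrices entrywise. In a matrix formula, a single operator $z$ stands for $\operatorname{diag}(z,\dots,z)$.

\textbf{Fubini tensor products.} \cite[I, Section 3]{Ham82} For an operator system $X\subseteq B(\cH)$ and a von Neumann algebra $N$, put
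\[
X\ovot N=\{z\in B(\cH)\ovot N:\ (\id\otimes\omega)(z)\in X\text{ for all }\omega\in N_*\}.
\]
This construction is associative, and $X\ovot N$ contains the spatial tensor product $X\otimes N$. A ucp map $\phi:X\to Y$ induces a ucp map $\phi\otimes\id:X\ovot N\to Y\ovot N$, determined by
\[
(\id\otimes\omega)(\phi\otimes\id)=\phi(\id\otimes\omega),\qquad\omega\in N_*.
\]
By this formula, $\phi\otimes\id$ is functorial in $\phi$, is an $N$-bimodule map, and commutes with $\id\otimes\sigma$ for every normal ucp map $\sigma$ from $N$ to another von Neumann algebra.

\subsection{Quantum groups}

The facts recalled here are standard \cite{NT,Tim}. Our conventions agree with \cite[Section 2.2]{DH}.

\textbf{The compact quantum group.} Fix a compact quantum group $\G$. Let $L^2(\G)$ be the GNS space of its Haar state, with cyclic vector $\xi$. We abbreviate
\[
\cO=\cO(\G)\ \subseteq\ C_r(\G)\ \subseteq\ M=\mathscr{L}^\infty(\G)\ \subseteq\ B=B(L^2(\G)),
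\]
and write $h$ for the vector state of $\xi$ on all of $B$. The $*$-algebra $\cO$ is norm-dense in $C_r(\G)$ and $\sigma$-weakly dense in $M$. It is spanned by the entries of the irreducible representations $U_\pi\in M_{n_\pi}(\cO)$, $\pi\in\Irr(\G)$. Each of these is a unitary matrix $U=[u_{ij}]$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. For $a\in\cO$ we have $(\id\otimes h)\Delta(a)=h(a)1$. The formula
\[
V(a\xi\otimes b\xi)=\Delta(a)(\xi\otimes b\xi),\qquad a,b\in\cO,
\]
defines a unitary $V\in B\ovot M$, and the comultiplication extends to
\[
\Delta:B\to B\ovot M,\qquad \Delta(x)=V(x\otimes1)V^*.
\]

One says that $\G$ is of Kac type if $h$ is a trace on $M$. In that case
\begin{equation}\label{eq:kac}
c_{ij}:=\sum_k u_{jk}^*u_{ik}=\delta_{ij}1 .
\end{equation}
Indeed, $h(c_{ij})=\delta_{ij}$ by traciality and unitarity. Applying $\id\otimes h$ to $\Delta(c_{ij})=\sum_{l,m}u_{jm}^*u_{il}\otimes c_{lm}$ then gives $\delta_{ij}1=c_{ij}$.

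\textbf{The discrete dual.} The von Neumann algebra $\wM=\mathscr{L}^\infty(\wG)\subseteq B$ is isomorphic to $\prod_\pi M_{n_\pi}(\mathbb{C})$, with coordinate maps $p_\pi$. Its comultiplication $\hat\Delta:\wM\to\wM\ovot\wM$ is the normal coassociative $*$-homomorphism given by
\begin{equation}\label{eq:heis}
(\id\otimes p_\pi)\hat\Delta(f)=U_\pi fU_\pi^*,\qquad f\in\wM,
\end{equation}
and its counit $\hat\epsilon$ satisfies $f\xi=\hat\epsilon(f)\xi$. The products $fa$ with $f\in\wM$ and $a\in\cO$ span a $\sigma$-weakly dense subspace of $B$.

The left multiplicative unitary $W_{\wG}\in\wM\ovot M'$ implements a normal $*$-homomorphism
\[
\hat\Delta_l:B\to\wM\ovot B,\qquad \hat\Delta_l(x)=W_{\wG}^*(1\otimes x)W_{\wG},
\]
which extends $\hat\Delta$. Moreover $V\in\wM'\ovot M$. Hence, for $f\in\wM$ and $a\in\cO$,
\begin{equation}\label{eq:gen}
\Delta(fa)=(f\otimes1)\Delta(a),\qquad \hat\Delta_l(fa)=\hat\Delta(f)(1\otimes a).
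\end{equation}

\begin{lma}\label{identities}
The following identities hold on $B$:
\begin{align*}
&\text{(a)}\ \ (\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta,
&&\text{(b)}\ \ (\hat\Delta\otimes\id)\hat\Delta_l=(\id\otimes\hat\Delta_l)\hat\Delta_l,\\
&\text{(c)}\ \ (\hat\Delta_l\otimes\id)\Delta=(\id\otimes\Delta)\hat\Delta_l,
&&\text{(d)}\ \ (\id\otimes h)\Delta=(\id\otimes h)\hat\Delta_l.
\end{align*}
\end{lma}
\begin{proof}
All these maps are normal, so it is enough to test them on products $fa$. In (a)--(c) both sides are homomorphisms, and they agree on $\wM$ and on $\cO$ by \eqref{eq:gen}. In (d) both sides send $fa$ to $h(a)f$. For the right side, use that $h(ga)=\hat\epsilon(g)h(a)$ for $g\in\wM$.
\end{proof}

\section{Actions and crossed products}

For a Hilbert space $\cH$ we put $B_\cH=B(\cH)\ovot B$, and we regard $\cO$ as the subalgebra $1\otimes\cO$ of $B_\cH$. Define
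\[
\delta=\id\otimes\Delta:B_\cH\to B_\cH\ovot M,\qquad E=(\id\otimes h)\delta:B_\cH\to B_\cH .
\]
The same letters are used for every $\cH$.

\subsection{Actions of the compact quantum group}

\begin{defn}
A $\G$-$W^*$-operator system is an operator system $Z$ with a uci map $\beta:Z\to Z\ovot M$ such that $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$. It is a $\G$-$C^*$-operator system if moreover $\beta(Z)\subseteq Z\otimes C_r(\G)$ and the Podle\'s condition $[\beta(Z)(1\otimes C_r(\G))]=Z\otimes C_r(\G)$ holds.

A ucp map $\phi:(Y,\beta_Y)\to(Z,\beta_Z)$ is equivariant if $\beta_Z\phi=(\phi\otimes\id)\beta_Y$. A system $I$ in either class is called $\G$-$W^*$-injective, respectively $\G$-$C^*$-injective, if for every equivariant uci map $\iota:Y\to Z$ in that class and every equivariant ucp map $\phi:Y\to I$ there is an equivariant ucp map $\Phi:Z\to I$ with $\Phi\iota=\phi$.
\end{defn}

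Identifying $Y$ with $\iota(Y)$, we always take $\iota$ to be an inclusion. By Lemma \ref{identities}(a), $(B_\cH,\delta)$ is a $\G$-$W^*$-operator system.

\begin{lma}\label{averaging}
$(B_\cH,\delta)$ is $\G$-$W^*$-injective.
\end{lma}
\begin{proof}
Consider the isometry $v:\eta\mapsto V(\eta\otimes\xi)$ from $L^2(\G)$ to $L^2(\G)\otimes L^2(\G)$. Clearly $\Delta(x)v=vx$ for $x\in B$. Also $(1\otimes V)(v\otimes1)=(v\otimes1)V$, since by coassociativity both sides send $a\xi\otimes b\xi$ to $(\Delta\otimes\id)\Delta(a)(\xi\otimes\xi\otimes b\xi)$. Thus the normal ucp map $\mu:B\ovot M\to B$, $\mu(y)=v^*yv$, satisfies
\[
\mu\Delta=\id,\qquad (\mu\otimes\id)(\id\otimes\Delta)=\Delta\mu .
\]
Let $Y\subseteq Z$ be $\G$-$W^*$-operator systems with action $\beta$, and let $\phi:Y\to B_\cH$ be an equivariant ucp map. Choose any ucp extension $\theta:Z\to B_\cH$ and form the composite
\[
Z\xrightarrow{\ \beta\ }Z\ovot M\xrightarrow{\ \theta\otimes\id\ }B_\cH\ovot M\xrightarrow{\ \id\otimes\mu\ }B_\cH .
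\]
Each arrow is equivariant when the two middle terms carry the action $\id\otimes\Delta$ on the last leg. On $Y$ the composite equals $(\id\otimes\mu)\delta\phi=\phi$.
\end{proof}

For $U=U_\pi=[u_{ij}]$, consider the unitary matrices $U'=[u_{ij}\otimes1]$ and $U''=[1\otimes u_{ij}]$ over $B_\cH\ovot M$. They satisfy $\delta(U)=U'U''$. This yields the main lemma.

\begin{lma}\label{key}
Let $z\in B_\cH$ and $U=U_\pi$.
\begin{enumerate}
\item[(a)] $(\id\otimes h)\big(\delta(z)U''^*\big)=E(zU^*)U$.
\item[(b)] If $\delta(z)=z\otimes1$, or if $\G$ is of Kac type, then $E(UzU^*)=UE(z)U^*$.
\end{enumerate}
\end{lma}
\begin{proof}
We have $\delta(zU^*)=\delta(z)U''^*U'^*$ and $\delta(UzU^*)=U'U''\delta(z)U''^*U'^*$. Applying the $B_\cH$-bimodule map $\id\otimes h$ gives the two formulas \eqref{eq:intro}. The first is (a).

For (b) we must show that $(\id\otimes h)(U''\delta(z)U''^*)=E(z)$. If $\delta(z)=z\otimes1$, this holds because $\delta(z)$ commutes with $U''$. If $h$ is a trace on $M$, the $(i,j)$-entry of the left side is $(\id\otimes h)(\delta(z)(1\otimes c_{ij}))$, which equals $\delta_{ij}E(z)$ by \eqref{eq:kac}.
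\end{proof}

\subsection{Actions of the discrete quantum group}

\begin{defn}
A $\wG$-operator system is an operator system $X$ with a uci map $\alpha:X\to X\ovot\wM$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\hat\Delta)\alpha$. Equivariant maps and $\wG$-injectivity are defined as for $\G$. If $X\subseteq B(\cH)$, the reduced and the Fubini crossed product are the subspaces
\begin{align*}
X\rtimes_{\alpha,r}\wG&=[\alpha(X)\cO],\\
X\rtimes_{\alpha,\cF}\wG&=\{z\in X\ovot B:\ (\alpha\otimes\id)(z)=(\id\otimes\hat\Delta_l)(z)\}
\end{align*}
of $B_\cH$.
\end{defn}

Put $\alpha_\pi=(\id\otimes p_\pi)\alpha:X\to M_{n_\pi}(X)$. The maps $p_\pi$ separate points, so a ucp map $\psi:(Z,\beta)\to(X,\alpha)$ is equivariant exactly when $\psi\beta_\pi=\alpha_\pi\psi$ for all $\pi$. Applying $p_\pi$ to the last leg of the coaction identity and using \eqref{eq:heis}, we obtain
\begin{equation}\label{eq:cov}
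\alpha(\alpha_\pi(x))=U_\pi\,\alpha(x)\,U_\pi^*,\qquad x\in X.
\end{equation}
Since $\alpha(X)\subseteq B(\cH)\ovot\wM$, we also have
\begin{equation}\label{eq:fix}
\delta(\alpha(x))=\alpha(x)\otimes1,\qquad E(\alpha(x))=\alpha(x).
\end{equation}

\begin{prop}\label{basic}
Let $(X,\alpha)$ be a $\wG$-operator system, $R=X\rtimes_{\alpha,r}\wG$ and $F=X\rtimes_{\alpha,\cF}\wG$.
\begin{enumerate}
\item[(a)] $R\subseteq F$ are operator systems, $F\cO\subseteq F$ and $E(F)\subseteq\alpha(X)$.
\item[(b)] $(F,\delta)$ is a $\G$-$W^*$-operator system, and $(R,\delta)$ is a $\G$-$C^*$-operator system.
\item[(c)] If $\phi:(Y,\beta)\to(X,\alpha)$ is an equivariant ucp map, then $\phi\otimes\id$ restricts to $\G$-equivariant ucp maps $Y\rtimes_{\beta,\cF}\wG\to F$ and $Y\rtimes_{\beta,r}\wG\to R$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The space $F$ is the equaliser of the ucp maps $\alpha\otimes\id$ and $\id\otimes\hat\Delta_l$ on $X\ovot B$, so it is an operator system. Both maps are $\cO$-linear in the last leg and they agree on $\alpha(X)$. Hence $F\cO\subseteq F$ and $R\subseteq F$. By \eqref{eq:cov} we have $\cO\alpha(X)\subseteq R$, so $R$ is self-adjoint. For $z\in F$, Lemma \ref{identities}(d) gives
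\[
E(z)=(\id\otimes\id\otimes h)(\id\otimes\hat\Delta_l)(z)=(\id\otimes\id\otimes h)(\alpha\otimes\id)(z)=\alpha\big((\id\otimes h)(z)\big).
\]

(b) Both $\alpha\otimes\id$ and $\id\otimes\hat\Delta_l$ intertwine the actions given by $\Delta$ on the last leg, the latter by Lemma \ref{identities}(c). Their equaliser therefore contains all slices $(\id\otimes\omega)\delta(z)$ with $z\in F$ and $\omega\in M_*$. This means that $\delta(F)\subseteq F\ovot M$.

Next, $\delta(\alpha(x)U)=(\alpha(x)\otimes1)U'U''$ by \eqref{eq:fix}, so $\delta(R)\subseteq R\otimes C_r(\G)$. Multiplying on the right by $U''^*$ shows that $R\otimes1\subseteq[\delta(R)(1\otimes\cO)]$, which gives the Podle\'s condition.

(c) The map $\phi\otimes\id$ commutes with $\id\otimes\Delta$ and with $\id\otimes\hat\Delta_l$, and it intertwines $\beta\otimes\id$ with $\alpha\otimes\id$. It sends $\beta(y)a$ to $\alpha(\phi(y))a$ for $y\in Y$ and $a\in\cO$.
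\end{proof}

\section{Injectivity of the crossed products}

We can now prove the theorem.

\begin{thm}[{\cite[Theorem 4.3]{DH}}]\label{main}
For a $\wG$-operator system $(X,\alpha)$, the following conditions are equivalent:
\begin{enumerate}
\item $(X,\alpha)$ is $\wG$-injective.
\item $(X\rtimes_{\alpha,\cF}\wG,\delta)$ is $\G$-$W^*$-injective.
\item $(X\rtimes_{\alpha,r}\wG,\delta)$ is $\G$-$C^*$-injective.
\end{enumerate}
When $\G$ is of Kac type, they hold if and only if the operator system $X\rtimes_{\alpha,\cF}\wG$ is injective.
\end{thm}

\begin{proof}
Let $X\subseteq B(\cH)$, and let $R$ and $F$ be as in Proposition \ref{basic}.

$(1)\Rightarrow(2)$. The algebra $N=B(\cH)\ovot\wM$ is a $\wG$-operator system under $\id\otimes\hat\Delta$, and $\alpha:X\to N$ is an equivariant uci map. By (1) there is an equivariant ucp map $P:N\to X$ with $P\alpha=\id_X$. By Lemma \ref{identities}(b) and (c), $\id\otimes\hat\Delta_l$ maps $B_\cH$ into the Fubini crossed product of $N$ and is $\G$-equivariant. Proposition \ref{basic}(c) therefore gives a $\G$-equivariant ucp map
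\[
(P\otimes\id)(\id\otimes\hat\Delta_l):B_\cH\to F .
\]
On $F$ it equals $(P\otimes\id)(\alpha\otimes\id)=\id$. So $F$ is an equivariant retract of $B_\cH$, and Lemma \ref{averaging} gives (2). By Arveson's theorem $F$ is also injective as an operator system, which proves one direction of the last assertion.

$(2)\Rightarrow(3)$. Let $Y\subseteq Z$ be $\G$-$C^*$-operator systems with action $\beta$, and let $\phi:Y\to R$ be an equivariant ucp map. By (2), $\phi$ extends to an equivariant ucp map $\Phi:Z\to F$. It remains to show that $\Phi(Z)\subseteq R$.

Apply $\id\otimes h$ to the Podle\'s condition for $Z$. This shows that the entries of the matrices $(\id\otimes h)(\beta(z)[1\otimes u_{ij}]^*)$, for $z\in Z$ and $U=[u_{ij}]$ running through the $U_\pi$, span a dense subspace of $Z$. By equivariance and Lemma \ref{key}(a), $\Phi$ sends such a matrix to
\[
(\id\otimes h)\big(\delta(\Phi(z))U''^*\big)=E\big(\Phi(z)U^*\big)\,U .
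\]
By Proposition \ref{basic}(a), the entries of $E(\Phi(z)U^*)$ lie in $\alpha(X)$. So the entries of the displayed matrix lie in $R$, as required.

$(3)\Rightarrow(1)$ \emph{and the Kac case.} Assume either that (3) holds, or that $\G$ is of Kac type and $F$ is injective. Let $Y\subseteq Z\subseteq B(\cK)$ be $\wG$-operator systems with action $\beta$, and let $\phi:Y\to X$ be an equivariant ucp map. In both cases $\phi\otimes\id:Y\rtimes_{\beta,r}\wG\to R$ has a ucp extension
\[
\Phi:Z\rtimes_{\beta,r}\wG\to F,
\]
and in the first case we choose $\Phi$ to be $\G$-equivariant. Since $E(F)\subseteq\alpha(X)$, we can define the ucp map
\[
\psi=\alpha^{-1}E\,\Phi\,\beta:Z\to X .
\]
On $Y$ we have $\Phi\beta=\alpha\phi$, so $\psi$ extends $\phi$ by \eqref{eq:fix}.

We check that $\psi$ is equivariant. Note that $\Phi(a)=a$ for $a\in\cO$. By Choi's theorem, applied to an Arveson extension $B_\cK\to B_\cH$, the map $\Phi$ is $\cO$-bimodular. Fix $z\in Z$ and $U=U_\pi$, and put $w=\Phi(\beta(z))$. In the first case $\delta(w)=w\otimes1$, by \eqref{eq:fix} and the equivariance of $\Phi$. So Lemma \ref{key}(b) applies to $w$ in both cases. Using \eqref{eq:cov} for $\beta$ and then for $\alpha$, we find
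\[
\alpha\big(\psi(\beta_\pi(z))\big)=E\,\Phi\big(U\beta(z)U^*\big)=E(UwU^*)=UE(w)U^*=U\alpha(\psi(z))U^*=\alpha\big(\alpha_\pi(\psi(z))\big).
\]
Thus $\psi\beta_\pi=\alpha_\pi\psi$ for every $\pi$, and (1) holds.
\end{proof}

\begin{rem}
\normalfont If $\wG$ is a discrete group, the matrices $U_\pi$ are the translation unitaries $\lambda_g$. Lemma \ref{key} then says that the $g$-th Fourier component of $z$ is $E(z\lambda_g^*)\lambda_g$, and that $E$ commutes with conjugation by $\lambda_g$. For general $\G$ the first statement is unchanged, while the second is only available on fixed points or for Kac type. This is the one place where the Kac hypothesis enters the proof.\Di
\end{rem}

\begin{thebibliography}{KKSV22}

\bibitem[Cra17]{Cra} J.~Crann, \emph{Amenability and covariant injectivity of locally compact quantum groups II}, Canad. J. Math. \textbf{69} (2017); arXiv:1507.03296.

\bibitem[DH24]{DH} J.~De Ro and L.~Hataishi, \emph{Actions of compact and discrete quantum groups on operator systems}, Int. Math. Res. Not. IMRN (2024); arXiv:2304.14055. Statement numbers refer to the arXiv version.

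\bibitem[DR23]{DR} J.~De Ro, \emph{Equivariant injectivity of crossed products}, arXiv:2312.10738.

\bibitem[Ham82]{Ham82} M.~Hamana, \emph{Tensor products for monotone complete $C^*$-algebras, I and II}, Japan. J. Math. (N.S.) \textbf{8} (1982).

\bibitem[Ham85]{Ham85} M.~Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^ohoku Math. J. \textbf{37} (1985).

\bibitem[HHN22]{HHN} E.~Habbestad, L.~Hataishi and S.~Neshveyev, \emph{Noncommutative Poisson boundaries and Furstenberg--Hamana boundaries of Drinfeld doubles}, J. Math. Pures Appl. \textbf{159} (2022); arXiv:2105.03175.

\bibitem[KK17]{KK} M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017).

\bibitem[KKSV22]{KKSV} M.~Kalantar, P.~Kasprzak, A.~Skalski and R.~Vergnioux, \emph{Noncommutative Furstenberg boundary}, Anal. PDE \textbf{15} (2022); arXiv:2002.09657.

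\bibitem[LS69]{LS} R.~G.~Larson and M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969).

\bibitem[Moa18]{Moa} M.~S.~M.~Moakhar, \emph{Amenable actions of discrete quantum groups on von Neumann algebras}, arXiv:1803.04828.

\bibitem[NT13]{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[Pau02]{Pau} V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem[Rua96]{Ruan} Z.-J.~Ruan, \emph{Amenability of Hopf von Neumann algebras and Kac algebras}, J. Funct. Anal. \textbf{139} (1996).

\bibitem[Tim08]{Tim} T.~Timmermann, \emph{An invitation to quantum groups and duality}, European Mathematical Society, 2008.

\end{thebibliography}
\end{document}
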